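\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}

\title{A Red-tilted Vacuum Spectrum from Non-minimally Coupled Dark Matter without a Bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A dark matter fluid coupled to the Einstein tensor drives an early accelerated expansion. This phase has been found to give $n_{\rm s}=3$ from the vacuum, so that an approximately scale-invariant spectrum required both a bounce and an excited initial state. We show that the same expansion history can generate the observed spectrum from the Bunch--Davies vacuum, once the action is completed by couplings that leave the background equations unchanged. We derive the second-order action for scalar, vector and tensor perturbations for a general family of couplings. With at most two derivatives, the stability conditions limit the particle horizon to $2^{1/3}$ times its general-relativistic value. A three-derivative coupling between expansion and spatial curvature removes this obstruction. We give an explicit model with no ghost at any wavelength and with real, subluminal propagation speeds at all epochs. Its spectra follow in closed form. An example has $n_{\rm s}=0.9665$, $r=0.023$, the observed amplitude and negligible isocurvature. The analysis is linear and assumes spatial flatness, and the parameters are fitted rather than derived from microphysics.
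}

\begin{document}
\maketitle

\section{Introduction}

The cosmic microwave background (CMB) requires a slightly red spectrum of curvature perturbations, with index $n_{\rm s}=0.9665\pm0.0038$ and amplitude $2.1\times10^{-9}$ at $k=0.05\,{\rm Mpc}^{-1}$~\cite{Planck}. The tensor-to-scalar ratio obeys $r<0.036$~\cite{BK}. These properties are usually attributed to an inflaton, which must later decay into ordinary matter. One may ask whether the known components of the Universe could produce them instead.

Dark matter is a natural candidate, because its coupling to curvature at high density is untested. Non-minimal couplings (NMCs) at the fluid level were developed in~\cite{BLS,BL}. Silveravalle, Lapi, Benetti and Liberati showed that a coupling to the Einstein tensor turns the early radiation era into an accelerated phase with $a\propto t^2$, preceded by a bounce if the spatial curvature is negative~\cite{I}.

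Their analysis of perturbations~\cite{II} is the closest earlier work. It finds $n_{\rm s}=3$ for vacuum fluctuations generated in the accelerated phase. Fluctuations generated before the bounce give a broken power law with a flat branch, but only from a suitably chosen excited state. The authors suggest that viable models of this kind may need a bounce, and they leave the second-order action open. Their equations also contain scalar and tensor solutions $\propto{\rm e}^{\pm k\eta}$, whose growing parts have to be set to zero.

In this paper we keep their background exactly and obtain the measured red tilt from the vacuum, with no bounce, no additional field and no reheating. The price is a set of extra couplings of the same fluid, which are invisible in the Friedmann equation. We show that some such extension is necessary: the stability conditions prevent any parity-even two-derivative coupling from solving the horizon problem.

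Several ingredients are borrowed. The two-derivative operators of a fluid were classified in~\cite{BBR,Ballesteros,Aoki}. Our horizon bound adapts the monotonicity argument behind the no-go theorems for non-singular scalar-tensor cosmologies~\cite{LMR,Kobayashi,Creminelli,Cai}. Cai and Piao used a product of extrinsic and intrinsic curvature to evade those theorems~\cite{CaiPiao}. Scale invariance from a growing mode is due to~\cite{Wands,FB}, and we treat the varying sound speed as in~\cite{KP}. A suppression of $r$ by unequal propagation speeds is known from bouncing models~\cite{Akama}. A red vacuum spectrum from two fluids was recently obtained in~\cite{Vitenti}, where a quantum bounce is required.

In section~\ref{sec|cosmo} we introduce the action and its background. In section~\ref{sec|theory} we derive the perturbation theory, the horizon bound and the stability of the completed model. In section~\ref{sec|spectrum} we compute the primordial spectra. The longer calculations are given in two appendices.

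We set $c=M_{\rm Pl}^2=(8\pi G)^{-1}=1$. The subscripts ${\rm dm}$, ${\rm r}$ and ${\rm b}$ denote dark matter, radiation and baryons. A dot is a derivative with respect to cosmic time, and a subscript $N$ is a derivative with respect to $\ln a$. We write $\epsilon=-\dot H/H^2$, $q=k/(aH)$ and ${\rm d}\eta={\rm d}t/a$.

\section{Non-minimally coupled cosmology}\label{sec|cosmo}

We describe dark matter by its comoving coordinates, so that $\nabla_\mu(\rho_{\rm dm}u^\mu)=0$ holds identically. This choice of variational principle is part of the definition of a non-minimally coupled fluid~\cite{Boehmer}. We define
\begin{equation}
\chi=L^2\rho_{\rm dm},\qquad b=\left(\rho_{\rm dm,0}/\rho_{\rm dm}\right)^{1/3},\qquad X_\mu=(\delta_\mu^\nu+u_\mu u^\nu)\nabla_\nu\ln b ,
\end{equation}
where $L$ is the coupling length and $b$ is a local scale factor. The flow has expansion $\theta$ and acceleration $\mathfrak a_\mu$. Its shear and vorticity enter through $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$ and $\omega^2=\omega_{\mu\nu}\omega^{\mu\nu}$. We also define
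\begin{equation}\label{eq|R3}
{}^{(3)}\!R:=2G_{\mu\nu}u^\mu u^\nu-\tfrac23\theta^2+\sigma^2-3\omega^2 .
\end{equation}
When $\omega=0$, this is the curvature of the slices orthogonal to $u^\mu$.

We consider the Lagrangians
\begin{equation}\label{eq|general}
\mathcal L=\tfrac12\left[(B_0+\ell\theta)\,{}^{(3)}\!R+A\sigma^2-\tfrac23C\theta^2+V\omega^2\right]+2j\,\mathfrak a^\mu X_\mu+(d_0+d_1\theta)X^2-\rho_{\rm dm}+\mathcal L_{\rm sm},
\end{equation}
where all coefficients are functions of $\chi$ and $\mathcal L_{\rm sm}$ describes minimally coupled radiation, baryons and a cosmological constant.

For $\ell=d_1=0$, this is the general parity-even Lagrangian with two derivatives, apart from a term $\mathfrak a^2$ that we exclude in section~\ref{sec|scalar}. Indeed, $u^\mu\nabla_\mu\ln b=\theta/3$, and second derivatives of the fluid variables can be integrated by parts. The remaining curvature term is removed by the Raychaudhuri identity
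\begin{equation}
R_{\mu\nu}u^\mu u^\nu=\tfrac23\theta^2-\sigma^2+\omega^2+\nabla_\mu(\mathfrak a^\mu-\theta u^\mu).
\end{equation}
The same identity, with $R=2(G_{\mu\nu}-R_{\mu\nu})u^\mu u^\nu$, shows that the gravitational Lagrangian $R/2-\chi G_{\mu\nu}u^\mu u^\nu$ of~\cite{I,II} corresponds to
\begin{equation}\label{eq|original}
A=C=1+\chi,\qquad B_0=1-\chi,\qquad V=1-3\chi,\qquad \ell=j=d_0=d_1=0 .
\end{equation}

The model that we propose is
\begin{equation}\label{eq|model}
\begin{split}
\mathcal L={}&\tfrac12R-\chi G_{\mu\nu}u^\mu u^\nu-\rho_{\rm dm}+\mathcal L_{\rm sm}\\
&+\tfrac12\ell\,\theta\,{}^{(3)}\!R+\tfrac12\Sigma\,\sigma^2+2\chi\,\omega^2+4\chi\,\mathfrak a^\mu X_\mu-\Big(5\chi-3\chi\frac{{\rm d}\ell}{{\rm d}\chi}\,\theta\Big)X^2 ,
\end{split}
\end{equation}
with
\begin{equation}\label{eq|functions}
\ell=\ell_0\frac{\chi^{4/3}}{\sqrt{1+\chi}},\qquad \Sigma=100\,\chi^{5/4}\Big(1+\frac{\chi}{\chi_1}\Big)^{p-5/4},\qquad \chi_1\ge1,\qquad 1<p<\tfrac76 .
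\end{equation}
The first line is the original theory. In the notation of~\eqref{eq|general}, the second line changes the coefficients to $A=1+\chi+\Sigma$, $V=1+\chi$, $j=2\chi$, $d_0=-5\chi$ and $d_1=-\ell_N$. All the couplings vanish at low density. At high density,
\begin{equation}
A\simeq\alpha\chi^p,\qquad \alpha=100\,\chi_1^{5/4-p}.
\end{equation}

\subsection{Background evolution}

On a Friedmann metric with curvature $\kappa$ we have $b=a$ and $\sigma=\omega=\mathfrak a=X=0$. The term $\sqrt{-g}\,\ell\theta\,{}^{(3)}\!R\propto\kappa\,\ell(a)\dot a$ is a total derivative. Varying the lapse therefore gives
\begin{equation}\label{eq|friedmann}
3CH^2+3B_0\frac{\kappa}{a^2}=\rho ,
\end{equation}
where $\rho$ is the total density. For~\eqref{eq|model} this is exactly the Friedmann equation of~\cite{I,II}, for every $\kappa$. From now on we set $\kappa=0$.

Let $a_*$ be the scale factor at $\chi=1$, and define $3H_*^2=\rho_{\rm r}(a_*)$ and $k_*=a_*H_*$. As in~\cite{II}, we take $1+z_*\gtrsim10^{11}$. While radiation dominates,
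\begin{equation}\label{eq|H}
H^2=H_*^2\frac{\chi^{4/3}}{1+\chi},\qquad \chi=\Big(\frac{a_*}{a}\Big)^3 .
\end{equation}
For $\chi\gg1$ this gives $\epsilon=1/2$ and $aH=k_*(a/a_*)^{1/2}$, so conformal time extends to $-\infty$.

We trade $\ell_0$ for a dimensionless parameter $f$, and restrict its range:
\begin{equation}\label{eq|f}
3\ell_0H_*=6+2f,\qquad 0<f\le\tfrac15 .
\end{equation}

\section{Theory of cosmological perturbations}\label{sec|theory}

We now expand~\eqref{eq|general} to second order, as detailed in appendix~\ref{app|action}. The index $m={\rm r},{\rm b}$ labels the minimally coupled fluids, and $\mathsf h_m=(1+w_m)\rho_m$. The result depends on the background through
\begin{equation}\label{eq|coeffs}
\begin{gathered}
B=B_0+3H\ell,\qquad J=B_0+j,\qquad \beta=B_0/J,\\
\mu=B_N+\epsilon B+d_0+3Hd_1-j_N-(1-\epsilon)j,\qquad \mu_{\rm dm}=\mu-\sum_m\frac{\mathsf h_m}{2H^2}.
\end{gathered}
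\end{equation}
Physically, $2H^2\mu_{\rm dm}$ is the effective inertia of dark matter.

\subsection{Scalar perturbations}\label{sec|scalar}

We use coordinates comoving with dark matter and slices orthogonal to its flow:
\begin{equation}\label{eq|gauge}
{\rm d}s^2=-\mathcal N^2{\rm d}t^2+b^2\hat\gamma_{ij}{\rm d}x^i{\rm d}x^j,\qquad b=a\,{\rm e}^{x},\qquad \hat\gamma_{ij}=\delta_{ij}+2\zeta\Big(\delta_{ij}-3\frac{k_ik_j}{k^2}\Big)+\dots,
\end{equation}
with $\det\hat\gamma=1$. This fixes the gauge completely, so it can be imposed in the action~\cite{MST}.

The variable $\zeta$ is the curvature perturbation on slices of uniform dark matter density. We denote by $s_m$ the fractional perturbation in the number of particles of fluid $m$ per dark matter particle. Thus $s_m$ is an isocurvature perturbation, and the curvature perturbation of that fluid is $\zeta+s_m/3$. We replace the lapse by $\mathcal D$, the fractional perturbation of $\theta$ at fixed $b$.

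The quadratic Lagrangian is
\begin{equation}\label{eq|L2}
\begin{split}
L_{\rm S}={}&3a^3A\dot\zeta^2+ak^2\Big[B\zeta^2-\frac{2B}{H}x\dot\zeta+\mu x^2-2\mathcal D\,(Jx+B_0\zeta)\Big]-a^3\rho\,\mathcal D^2\\
&+\sum_ma^3\mathsf h_m\Big[\frac{a^2\dot s_m^2}{2k^2}+\frac{x\dot s_m}{H}+\mathcal Ds_m-\frac{w_m}{2}s_m^2\Big].
\end{split}
\end{equation}
It holds at all wavelengths and epochs. Both $x$ and $\mathcal D$ are auxiliary, so each fluid carries one scalar mode.

\paragraph{Absence of ghosts.} After $\mathcal D$ is eliminated, the terms quadratic in $(\dot\zeta,\dot s_m,x)$ are
\begin{equation}\label{eq|squares}
3a^3A\Big(\dot\zeta-\frac{Bk^2x}{3Aa^2H}\Big)^2+\sum_m\frac{a^5\mathsf h_m}{2k^2}\Big(\dot s_m+\frac{k^2x}{a^2H}\Big)^2+ak^2\mathcal K\,x^2,
\end{equation}
where
\begin{equation}\label{eq|K}
\mathcal K=\mu_{\rm dm}+\frac{q^2}{3}\Big(\frac{J^2}{C}-\frac{B^2}{A}\Big).
\end{equation}
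If $A>0$ and $\mathcal K>0$, this form is positive definite. Eliminating $x$ then leaves a regular, positive kinetic matrix.

Conversely, suppose that $A>0$, $J\ne0$ and $\mathcal K<0$ for some $k$. The total coefficient of $ak^2x^2$ in~\eqref{eq|squares} exceeds $\mathcal K$ and becomes positive at large $k$. There is therefore a band in which it is positive while $\mathcal K<0$. In that band the negative direction survives the elimination of $x$, and there is a ghost.

An operator $e(\chi)\mathfrak a^2$ would add $aek^2[\partial_t(x/H)-\mathcal D]^2$ to~\eqref{eq|L2}. At large $k$, eliminating $\mathcal D$ would give $x$ the kinetic term $-3a^3C\dot x^2$. Since $C>0$ by~\eqref{eq|friedmann}, this is a ghost, which is why we omitted the operator.

\paragraph{Short wavelengths.} We set $x=-\beta\zeta+v$. After an integration by parts, the terms in $k^2\zeta^2$ combine into $-aFk^2\zeta^2$, with
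\begin{equation}\label{eq|F}
F=\frac{\dot\Xi}{a}-B-\mu\beta^2,\qquad \Xi=\frac{aB\beta}{H}.
\end{equation}
For $k\to\infty$ we count $\partial_t\sim k$, $s_m\sim\mathcal D\sim k\zeta$ and $v\sim\zeta/k$. At leading order $v$ is a Lagrange multiplier imposing $\mathcal D=-B\dot\zeta/(HJ)$. Hence
\begin{equation}
\frac{L_{\rm S}}{a^3}\simeq Q\dot\zeta^2-F\frac{k^2}{a^2}\zeta^2+\sum_m\mathsf h_m\Big[\frac{a^2\dot s_m^2}{2k^2}-\frac{w_m}{2}s_m^2-\frac{B-B_0}{HJ}\dot\zeta s_m\Big],\qquad Q=3\Big(A-\frac{CB^2}{J^2}\Big).
\end{equation}
Pressureless baryons contribute a mode with zero speed, as in general relativity (GR). The other two speeds solve
\begin{equation}\label{eq|disp}
(Qc^2-F-\Delta_{\rm b})\Big(c^2-\frac13\Big)-\Delta_{\rm r}c^2=0,\qquad \Delta_m=\frac{\mathsf h_m(B-B_0)^2}{2H^2J^2}.
\end{equation}
The left-hand side is positive at $c^2=0$ if $F>0$, and it is non-positive at $c^2=1/3$. It is positive at $c^2=1$ if $Q-F>\Delta_{\rm b}+\frac32\Delta_{\rm r}$. Since $\rho_{\rm b}+2\rho_{\rm r}\le6CH^2$, both roots lie in $(0,1)$ whenever
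\begin{equation}\label{eq|conditions}
F>0,\qquad \mathcal M:=Q-F-\frac{3C(B-B_0)^2}{J^2}>0 .
\end{equation}

\subsection{Vector perturbations}

We take ${\rm d}s^2=-({\rm d}t-a^2n_i{\rm d}x^i)^2+a^2(\delta_{ij}+\partial_iE_j+\partial_jE_i+\dots){\rm d}x^i{\rm d}x^j$, with dark matter at rest and with transverse $n_i$ and $E_i$. Let $\xi_m^i$ be the transverse displacements of the other fluids. Then
\begin{equation}\label{eq|LV}
L_{\rm V}=\frac{a^3k^2A}{4}\Big(\dot E_i-\frac BAn_i\Big)^2+\sum_m\frac{a^5\mathsf h_m}{2}(\dot\xi_m^i+n_i)^2+a^5H^2\mathcal K_{\rm V}\,n_i^2,
\end{equation}
where
\begin{equation}
\mathcal K_{\rm V}=\mu_{\rm dm}+\frac{q^2}{4}\Big(V-\frac{B^2}{A}\Big).
\end{equation}
The kinetic matrix is positive if $A>0$ and $\mathcal K_{\rm V}>0$. The momenta of $E_i$ and $\xi_m^i$ are conserved, so vector modes that vanish initially are never generated.

For the original coefficients~\eqref{eq|original}, $V-B^2/A=-4\chi^2/(1+\chi)$. Then $\mathcal K_{\rm V}$ is proportional to the denominator in equation~(3.28) of~\cite{II}, which provides a check of our action.

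\subsection{Tensor perturbations}

For transverse and traceless $h_{ij}$,
\begin{equation}\label{eq|LT}
L_{\rm T}=\frac{a^3}{8}\Big(A\dot h_{ij}^2-B\frac{k^2}{a^2}h_{ij}^2\Big),\qquad c_{\rm T}^2=\frac BA .
\end{equation}
With~\eqref{eq|original} this gives the tensor equation of~\cite{II}, in which $c_{\rm T}^2<0$ for $\chi>1$.

The role of $\ell$ is now visible. It separates the coefficient $B$, which controls gravitational waves, from the coefficient $B_0$, which enters the Friedmann equation. It cannot help at a bounce, where $H=0$ and $B=B_0$.

\subsection{A bound on the horizon for two-derivative couplings}\label{sec|bound}

Let $\ell=d_1=0$, with all other coefficients arbitrary. Then $B=B_0$, and~\eqref{eq|disp} gives $c^2=F/Q$ for the dark matter mode. We impose the stability conditions
\begin{equation}\label{eq|stab}
A>0,\qquad B>0,\qquad \mathcal K\ge0\ \text{ for all }k,\qquad F\ge0 .
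\end{equation}
By the preceding subsections, they are necessary for the absence of ghosts and gradient instabilities in any non-degenerate theory, $JQ\ne0$.

Suppose that they hold during an expanding history which, at time $t_1$, has reached a radiation era described by GR. We show that its duration in conformal time obeys
\begin{equation}\label{eq|bound}
\int^{t_1}\frac{{\rm d}t}{a}\le\frac{2^{1/3}}{a_1H_1}.
\end{equation}

The condition on $\mathcal K$ at $k\to0$ gives $\mu\ge\mathsf h_{\rm r}/(2H^2)$. At $k\to\infty$ it gives $J^2\ge CB^2/A>0$. Hence $J$ keeps the positive sign that it has in GR, and $\Xi=aB^2/(JH)$ is positive throughout.

We set $W=a^2B$ and note that $K=a^4\mathsf h_{\rm r}$ is constant. Using $\beta=\Xi H/(aB)$, the condition $F\ge0$ becomes
\begin{equation}
\frac{{\rm d}\Xi}{{\rm d}\eta}\ge\frac W2+\frac W2+\frac{K\Xi^2}{2W^2}\ge\frac32K^{1/3}\Xi^{2/3},
\end{equation}
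where the last step is the inequality of arithmetic and geometric means. Thus ${\rm d}\Xi^{1/3}/{\rm d}\eta\ge K^{1/3}/2$. Since $\Xi$ is positive, the elapsed conformal time is at most $2(\Xi_1/K)^{1/3}$. In the GR regime $\Xi_1=a_1/H_1$ and $K=4a_1^4H_1^2$, which proves~\eqref{eq|bound}.

The particle horizon can therefore exceed its standard value by at most $26\%$. To solve the horizon problem, $\Xi$ must change sign while $B$ stays positive. In the model~\eqref{eq|model} this happens at $\chi=1$, where $B_0$ vanishes and $B$ does not.

\subsection{Stability of the completed model}\label{sec|stable}

We now show that~\eqref{eq|model} satisfies all the conditions at every epoch. We define
\begin{equation}
\tau=\frac{\chi}{1+\chi}\in(0,1),\qquad \lambda=(6+2f)\sqrt{\rho/\rho_{\rm r}}>6 .
\end{equation}
Equations~\eqref{eq|functions}, \eqref{eq|friedmann} and~\eqref{eq|coeffs} give
\begin{equation}\label{eq|values}
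\begin{gathered}
J=V=C,\qquad \beta=1-2\tau,\qquad B/C=1-2\tau+\lambda\tau^2,\qquad A/C\ge1+100\tau^2,\\
\mu=\epsilon C+2\chi,\qquad \mu_{\rm dm}=\frac\chi2\Big(1+\frac1{L^2H^2}\Big).
\end{gathered}
\end{equation}
For $A/C$ we used $\Sigma\ge100\chi^{5/4}(1+\chi)^{-1/4}$. For $\mu_{\rm dm}$ we used the derivative of the Friedmann equation, $\rho_{\rm dm}+\sum_m\mathsf h_m=H^2(2\epsilon C+3\chi)$.

We next insert $\beta_N=6\tau(1-\tau)$ and $\ell_N/\ell=-4+\frac32\tau$ into~\eqref{eq|F}. The dependence on $\epsilon$ cancels, leaving
\begin{equation}\label{eq|Fmodel}
\frac{F}{C\tau}=(1-2\tau)(5-2\tau)+\lambda\tau\Big(-4+\frac{27}{2}\tau-9\tau^2\Big).
\end{equation}
Substitution into~\eqref{eq|conditions} then gives
\begin{equation}\label{eq|Mmodel}
\frac{\mathcal M}{C}=\frac{3\Sigma}{C}+7\tau-2\lambda\tau^2-\Big(4+\frac32\lambda\Big)\tau^3-(6\lambda^2-9\lambda)\tau^4 .
\end{equation}

\paragraph{Early times.} Suppose that $\lambda\le6.8$, and write $\lambda=6+2\varphi$ with $0<\varphi\le0.4$. Equation~\eqref{eq|Fmodel} becomes
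\begin{equation}\label{eq|Fpos}
\frac F{C\tau}=\varphi\tau+(1-\tau)\left[5-(31+9\varphi)\tau+(54+18\varphi)\tau^2\right].
\end{equation}
The discriminant of the bracket is $81\varphi^2+198\varphi-119<0$, so $F>0$. Using $\tau^4\le\tau^3\le\tau^2$ in~\eqref{eq|Mmodel},
\begin{equation}
\mathcal M/C\ge7\tau+\left(296+5.5\lambda-6\lambda^2\right)\tau^2>0 .
\end{equation}

\paragraph{Late times.} By~\eqref{eq|f}, $\lambda>6.8$ requires $\rho>1.12\,\rho_{\rm r}$, and hence $z<3\times10^4$. At these times
\begin{equation}
\tau<\lambda\tau\le6.4\,\chi^{1/3}\sqrt{\rho/\rho_{\rm r}(a_*)}<10^{-5}.
\end{equation}
The right-hand side of~\eqref{eq|Fmodel} then exceeds $4$, and $\mathcal M/C>6\tau$.

\medskip
In both regimes $Q>F>0$, so $C>B^2/A$. Together with $\mu_{\rm dm}>0$, this gives $\mathcal K>0$ and $\mathcal K_{\rm V}>0$ for every $k$. Moreover $B/C=(1-\tau)^2+(\lambda-1)\tau^2>0$. Finally $B<A$, because $\lambda<100$ in the first regime and $\lambda\tau<2$ in the second.

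The model therefore has no ghost in any sector at any wavelength. Its short-wavelength scalar and tensor modes have real, subluminal speeds throughout cosmic history.

\section{Generation of perturbations and primordial power spectrum}\label{sec|spectrum}

The second-order action fixes the canonical normalization of every mode, so no separate prescription is needed. The same action has a positive short-wavelength Hamiltonian in the far past, and we place all modes in its adiabatic (Bunch--Davies) vacuum.

We consider modes far outside the horizon at the end of the NMC epoch, $q_*=k/k_*\ll1$. Baryons are then tightly coupled to radiation, so we keep a single variable $s=s_{\rm r}$.

\subsection{Scalar power spectrum}

\paragraph{Generation.} For $\chi\gg1$, equation~\eqref{eq|Fpos} gives $F=fC$. The shear coefficient $A$ grows faster than $C$, while all the terms that mix $\zeta$ with radiation are proportional to $C$. As shown in appendix~\ref{app|evolution}, $\zeta$ therefore decouples, up to corrections of order $C/A$:
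\begin{equation}\label{eq|Lslow}
L_{\rm S}\simeq3a^3A\Big(\dot\zeta^2-c_s^2\frac{k^2}{a^2}\zeta^2\Big),\qquad c_s^2=\frac{fC}{3A}.
\end{equation}
For $\chi\gg\chi_1$ we have $c_s^2=f\chi^{1-p}/(3\alpha)$. We introduce the sound horizon $y$, with ${\rm d}y=-c_s{\rm d}\eta$, and a normalization factor $Z$:
\begin{equation}
y=\frac{2c_s}{(4-3p)\,aH}\propto a^{-(4-3p)/2},\qquad Z=6a^2Ac_s\propto y^{2\nu+1},\qquad \nu=\frac{6p-5}{2(4-3p)} .
\end{equation}
The action becomes $\frac12\int Z\,[(\partial_y\zeta)^2-k^2\zeta^2]\,{\rm d}y$. Since $y\to\infty$ in the past, every mode starts inside the sound horizon. The vacuum solution is
\begin{equation}
\zeta_k=\frac12\sqrt{\frac{\pi y}{Z}}\,H^{(1)}_\nu(ky).
\end{equation}
When $ky\ll1$, the momentum $\Pi=6a^3A\dot\zeta=-Z\partial_y\zeta$ tends to a constant, with
\begin{equation}\label{eq|Pi}
|\Pi_k|^2=\frac{\Gamma(\nu+1)^2}{\pi}\,\frac{Z}{y}\Big(\frac2{ky}\Big)^{2\nu}.
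\end{equation}
This applies to modes that freeze while $\chi\gg\chi_1$, that is, to $k\ll k_1:=1/y(\chi_1)$.

\paragraph{Transition to radiation domination.} The momentum remains constant through the end of the NMC epoch, so no piecewise matching is needed. The curvature perturbation grows as $\Pi\int{\rm d}t/(6a^3A)$, and this integral converges once $\chi\ll1$. Using~\eqref{eq|H}, the final value is
\begin{equation}\label{eq|I}
\zeta_\infty=\frac{\mathcal I\,\Pi}{6a_*^3H_*},\qquad \mathcal I=\frac13\int_0^\infty\frac{\sqrt{1+\chi}}{A(\chi)}\,\chi^{-2/3}{\rm d}\chi .
\end{equation}
For $\chi_1\gg1$, an elementary quadrature gives $\mathcal I\approx0.34$.

Combining~\eqref{eq|Pi} and~\eqref{eq|I}, and restoring $M_{\rm Pl}$, we obtain
\begin{equation}\label{eq|spectrum}
\mathcal P_\zeta=\frac{k^3}{2\pi^2}|\zeta_\infty|^2=\frac{(4-3p)^{2\nu+1}\,\Gamma(\nu+1)^2\,\mathcal I^2}{24\pi^3}\Big(\frac3f\Big)^{\nu}\alpha^{\nu+1}\,\frac{H_*^2}{M_{\rm Pl}^2}\Big(\frac k{k_*}\Big)^{3-2\nu}.
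\end{equation}
The relative corrections are of order $q_*^{6p-6}$ and $k^2/k_1^2$. The spectral index is
\begin{equation}\label{eq|ns}
n_{\rm s}-1=3-2\nu=\frac{17-15p}{4-3p}.
\end{equation}
For $p\to1$ we recover the value $n_{\rm s}=3$ of~\cite{II}. The spectrum is scale invariant for $p=17/15$ and red above it. The Planck measurement corresponds to
\begin{equation}
p=1.13466\pm0.00015 .
\end{equation}
Modes that freeze at $1\ll\chi\ll\chi_1$ obey~\eqref{eq|ns} with $p$ replaced by $5/4$. The spectrum therefore falls as $k^{-7}$ beyond $k_1$.

\paragraph{Isocurvature.} Radiation shares the growth of $\zeta$, but dark matter is left with a small peculiar velocity. Let $a_L$ be the scale factor at which $LH=1$. In the radiation era, appendix~\ref{app|evolution} gives
\begin{equation}\label{eq|iso}
\frac{s}{\zeta_\infty}=-\frac1{2\mathcal I}\Big(\frac{kL}{a_*}\Big)^2\ln\Big(1+\frac{a^4}{a_L^4}\Big)+O\big(q_*^{6p-5}\big).
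\end{equation}
On scales much larger than $L/a_*$, the perturbations are thus adiabatic, and~\eqref{eq|spectrum} is the spectrum seen in the CMB. The growth of~\eqref{eq|iso} with $k$ is our reason for including the break at $\chi_1$, which removes power from small scales.

\subsection{Tensor-to-scalar ratio}

For $\chi\gg1$ we have $B=(5+2f)C$. The tensor Lagrangian~\eqref{eq|LT} then has the form~\eqref{eq|Lslow}, with a constant ratio of speeds,
\begin{equation}
c_s^2/c_{\rm T}^2=f/(15+6f).
\end{equation}
The index $\nu$ and the integral $\mathcal I$ are the same as for scalars. Each of the two polarizations has kinetic coefficient $A/8$ instead of $3A$, and~\eqref{eq|spectrum} scales with the speed as $c^{-2\nu}$. Hence
\begin{equation}\label{eq|r}
r=48\Big(\frac{f}{15+6f}\Big)^{(4-n_{\rm s})/2},\qquad n_{\rm t}=n_{\rm s}-1 .
\end{equation}
The bound $r<0.036$ holds for $0<f\le0.137$, which lies within the stable range~\eqref{eq|f}. The relation $n_{\rm t}=n_{\rm s}-1$ contains no free parameter. It distinguishes the model from single-field slow roll, where $n_{\rm t}=-r/8$.

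\subsection{An explicit example}

We take $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_{\rm r}=9.2\times10^{-5}$ and $\Omega_{\rm dm}=0.265$. We choose $1+z_*=10^{15}$, which corresponds to
\begin{equation}
L\approx5\,{\rm km},\qquad H_*\approx5.7\times10^{-33}M_{\rm Pl},\qquad k_*\approx2.2\times10^9\,{\rm Mpc}^{-1}.
\end{equation}
With $p=1.13466$ and $f=0.1$, equations~\eqref{eq|spectrum}, \eqref{eq|ns} and~\eqref{eq|r} give
\begin{equation}
n_{\rm s}=0.9665,\qquad r=0.023,\qquad \mathcal P_\zeta\approx6\times10^{-3}\,\alpha^{2.517}\frac{H_*^2}{M_{\rm Pl}^2}\Big(\frac{k}{k_*}\Big)^{-0.0335}.
\end{equation}
The observed amplitude fixes $\alpha\approx8\times10^{22}$, or $\log_{10}\chi_1\approx181$. The break is then at $k_1\approx10^3\,{\rm Mpc}^{-1}$, well beyond the CMB range. At matter-radiation equality,~\eqref{eq|iso} gives $|s/\zeta_\infty|\approx3\times10^{-6}(k\,{\rm Mpc})^2$.

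At low density every non-minimal term carries at least one factor $\chi=L^2\rho_{\rm dm}$. On CMB scales these terms become negligible once $LH\ll1$. In the example this happens at $z\ll10^{12}$, before nucleosynthesis, so the later evolution is that of $\Lambda$CDM.

\section{Discussion and conclusions}

We have shown that the accelerated expansion driven by non-minimally coupled dark matter can generate the observed primordial spectrum. The background is exactly that of~\cite{I,II}, but the completed action needs neither the bounce nor the excited state used there. It gives a red power law across the CMB range in place of a broken spectrum, and it expresses $r$ in terms of $n_{\rm s}$ and one coupling.

The second-order action explains why a completion is needed. With two derivatives, the stability conditions lead to the bound~\eqref{eq|bound}. The coupling $\theta\,{}^{(3)}\!R$ evades this bound without changing the Friedmann equation. The shear coupling then sets the tilt, and the remaining terms keep the kinetic and gradient energies positive. Our positive result concerns this completed action, not the original one.

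Several limitations remain. First, the couplings are constructed rather than derived, and $p$ has to be fitted to about one part in $10^4$. Second, the analysis is linear. The constraints are elliptic, so subluminality refers to the propagating modes. We have not studied the non-linear initial value problem, strong coupling or non-Gaussianity. Third, the spectrum comes from a growing mode, as in a matter bounce. The background is therefore not an attractor against initial shear, and we have also assumed that spatial curvature is negligible when the modes freeze.

Fourth, the example extrapolates the fluid description very far. CMB modes freeze at $z\sim10^{90}$, when $c_s\sim10^{-27}$. The effective Planck mass $\sqrt A$ grows into the past faster than both the temperature and $H$, but dissipation has been neglected. Fifth, equation~\eqref{eq|iso} is only an estimate above $k\sim10^2\,{\rm Mpc}^{-1}$, and it suggests isocurvature perturbations comparable to $\zeta$ near $k_1$. Finally, our value of $L$ is smaller than the fiducial one in~\cite{II}, so the astrophysical solutions of the theory would need to be recomputed.

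\appendix

\section{Expansion of the action to second order}\label{app|action}

\paragraph{Scalar sector.} In the gauge~\eqref{eq|gauge}, $\sqrt{-g}=\mathcal Nb^3$ and $\mathcal N\theta=3\partial_t\ln b$. Let $\bar\rho(b)$ and $\bar H(b)$ be the background functions, so that $\bar\rho=3C\bar H^2$. We define $\mathcal D$ by $\theta=3\bar H(b)(1+\mathcal D)$. Then
\begin{equation}
\mathcal N=\frac{\partial_t\ln b}{\bar H(b)(1+\mathcal D)},\qquad \delta\mathcal N=\partial_t(x/H)-\mathcal D .
\end{equation}
There are five contributions to~\eqref{eq|L2}.

(i) The $\theta^2$ term and the unperturbed energy density give
\begin{equation}
-b^3\,\partial_t\ln b\;\frac{\bar\rho}{\bar H}\left[(1+\mathcal D)+(1+\mathcal D)^{-1}\right].
\end{equation}
This is a total derivative plus $-a^3\rho\mathcal D^2$.

(ii) The shear is $\sigma^2=6\dot\zeta^2$, and it gives $3a^3A\dot\zeta^2$.

(iii) Let $\psi=\zeta+x$. The spatial curvature is ${}^{(3)}\!R=4k^2\psi/a^2$ at first order, and the integral of $b^3\,{}^{(3)}\!R$ is $2ak^2\psi^2$ at second order. Its weight is
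\begin{equation}
\mathcal N(B_0+\ell\theta)=B+\partial_t(xB/H)-B_0\mathcal D
\end{equation}
to first order. The curvature term is therefore
\begin{equation}
\begin{split}
&ak^2\left[B\psi^2+2\psi\,\partial_t(xB/H)-2B_0\mathcal D\psi\right]\\
&\qquad\simeq ak^2\Big[B\zeta^2-\frac{2B}Hx\dot\zeta+(B_N+\epsilon B)x^2-2B_0\mathcal D(\zeta+x)\Big],
\end{split}
\end{equation}
where $\simeq$ denotes equality up to total derivatives.

(iv) Since $\mathfrak a_i=\partial_i\delta\mathcal N$ and $X_i=\partial_ix$, the gradient couplings give
\begin{equation}
ak^2\left[2jx\,\delta\mathcal N+(d_0+3Hd_1)x^2\right]\simeq ak^2\left\{\left[d_0+3Hd_1-j_N-(1-\epsilon)j\right]x^2-2j\mathcal Dx\right\}.
\end{equation}

(v) A minimally coupled fluid with velocity $\mathbf v$ has proper number density proportional to $b^{-3}(1+s_m)\sqrt{1-\mathbf v^2}$. Continuity gives $\mathbf v^2=a^2\dot s_m^2/k^2$. Its remaining contribution is
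\begin{equation}
-\mathcal Nb^3\,\mathsf h_m(b)\Big(s_m+\frac{w_m}2s_m^2-\frac{a^2\dot s_m^2}{2k^2}\Big).
\end{equation}
The spatial integral of $s_m$ vanishes exactly, by number conservation. To first order,
\begin{equation}
\mathcal Nb^3\mathsf h_m(b)=a^3\mathsf h_m(1-\mathcal D)+\partial_t(a^3\mathsf h_mx/H).
\end{equation}
An integration by parts gives the second line of~\eqref{eq|L2}.

\paragraph{Vector sector.} We choose the second-order part of the metric so that $b=a$. Then $\sqrt{-g}=a^3$ and $\theta=3H$ exactly, and
\begin{equation}
\sigma^2=\tfrac12k^2\dot E^2,\qquad \omega^2=\tfrac12k^2n^2,\qquad \mathfrak a_i=\partial_t(a^2n_i),\qquad X_i=Ha^2n_i .
\end{equation}
The constant-$t$ slices have shift $n_i$ and lapse $1+U/2$, where $U=a^2n^2$. Their shear is built from $\dot E_i-n_i$. Up to spatial divergences, the Gauss--Codazzi equations give
\begin{equation}
G_{\mu\nu}u^\mu u^\nu=3H^2-(3H^2+2\dot H)U-H\dot U-\tfrac14k^2(\dot E-n)^2-k^2n\cdot(\dot E-n).
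\end{equation}
By~\eqref{eq|R3}, ${}^{(3)}\!R=-k^2\dot E\cdot n-(6H^2+4\dot H)U-2H\dot U$. Each minimally coupled fluid contributes $a^5\mathsf h_m(\frac12\dot\xi_m^2+n\cdot\dot\xi_m)$. After integrations by parts, the sum is
\begin{equation}
\frac{a^3k^2}{4}\left(A\dot E^2-2B\dot E\cdot n+Vn^2\right)+a^5H^2\mu\,n^2+\sum_ma^5\mathsf h_m\Big(\frac12\dot\xi_m^2+n\cdot\dot\xi_m\Big).
\end{equation}
Completing the squares gives~\eqref{eq|LV}.

\paragraph{Tensor sector.} Here $\sigma^2=\frac14\dot h_{ij}^2$, and the integral of $a^3\,{}^{(3)}\!R$ is $-\frac14ak^2h_{ij}^2$. These give~\eqref{eq|LT}.

\section{Evolution of scalar perturbations across the NMC epoch}\label{app|evolution}

\paragraph{During the NMC epoch.} For $\chi\gg1$ the background has
\begin{equation}
\beta=-1,\qquad \mu=\tfrac52C,\qquad \mathsf h_{\rm r}=4CH^2,\qquad q\propto a^{-1/2},\qquad \mathsf b:=B/C=5+2f .
\end{equation}
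We define $\delta=C/A$, $\Upsilon=q^2(x-\zeta)$ and $\phi=(s_N+\Upsilon)/q$. The constraint for $\mathcal D$ gives $\mathcal D=(2s-\Upsilon)/3$. The remaining equations of~\eqref{eq|L2} are
\begin{gather}
s_N=q\phi-\Upsilon,\qquad \phi_N=q\Big[\frac{s-\Upsilon}3-\zeta_N+\frac\zeta2\Big],\label{eq|fast1}\\
\Big(1+\frac3{2q^2}\Big)\Upsilon=2s-\frac{6\phi}q+3\mathsf b\,\zeta_N-\frac{15}2\zeta,\label{eq|fast2}\\
\frac{(a^3AH\zeta_N)_N}{a^3AH}+c_s^2q^2\zeta=\frac\delta6\left[2\mathsf b\,\Upsilon_N+(5-\mathsf b)\Upsilon+4s_N\right].\label{eq|slow}
\end{gather}

Without the source $\zeta$, equations~\eqref{eq|fast1} and~\eqref{eq|fast2} depend on time only through $q$. For $q\gg1$ they describe sound waves of frequency $q/\sqrt3$ and constant amplitude. For $q\ll1$ they reduce to $s_N\simeq5q\phi$ and $\phi_N\simeq qs/3$, so both variables tend to constants. Their solutions are therefore bounded, and there is no unstable band between the Hubble scale and the short-wavelength regime.

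For $q\gg1$ the source varies at the rate $\max(1,c_sq)\ll q$. The response is adiabatic:
\begin{equation}
s\simeq9\zeta-3(\mathsf b+1)\zeta_N,\qquad \Upsilon\simeq s-3\zeta_N+\tfrac32\zeta .
\end{equation}
The right-hand side of~\eqref{eq|slow} then shifts the coefficients of $\zeta$, $\zeta_N$ and $\zeta_{NN}$ by $O(\delta)$. This establishes~\eqref{eq|Lslow}.

For $q\lesssim1$, integrating~\eqref{eq|fast1} gives
\begin{equation}
|s|\lesssim|\zeta|_{q=1}+\int q^2|\zeta|\,{\rm d}\ln a ,
\end{equation}
and the right-hand side of~\eqref{eq|slow} is $O(\delta q^2\zeta)$. Hubble crossing occurs at $\chi=q_*^{-6}$, where $\delta\lesssim q_*^{6p-6}$. This bounds the relative correction to $\Pi$. After freezing, $\zeta$ grows at least as fast as $a^{3p-5/2}$, so at the end of the epoch $|s/\zeta|\lesssim q_*^{6p-5}$.

The vacuum sound waves have $k^3|s|^2\sim k^4/(a^4\mathsf h_{\rm r})$. At $q\sim1$ they feed a momentum $\Pi\sim a^3CHs$ through~\eqref{eq|slow}. This contributes $\mathcal P_\zeta\sim q_*^2H_*^2/M_{\rm Pl}^2$, which has the blue slope found in~\cite{II} and is negligible compared with~\eqref{eq|spectrum}.

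\paragraph{After the NMC epoch.} In terms of the canonical momenta, the exact equations of~\eqref{eq|L2} are
\begin{equation}
\begin{aligned}
\Pi&=6a^3A\dot\zeta-\frac{2ak^2B}{H}x,& \dot\Pi&=2ak^2(B\zeta-B_0\mathcal D),\\
\dot s&=\frac{k^2}{a^2}\Big(\frac{\Pi_s}{a^3\mathsf h_{\rm r}}-\frac xH\Big),& \dot\Pi_s&=a^3\mathsf h_{\rm r}\Big(\mathcal D-\frac s3\Big),\\
\mu_{\rm dm}x&=\frac{B\dot\zeta}H+J\mathcal D-\frac{\Pi_s}{2a^3H},\qquad& 2\rho\mathcal D&=\mathsf h_{\rm r}s-\frac{2k^2}{a^2}(Jx+B_0\zeta).
\end{aligned}
\end{equation}
They can be solved iteratively in the parameter $q^2C/\mu_{\rm dm}$. In our example this parameter is about $10^{-5}(k\,{\rm Mpc})^2$ at $a_L$. For CMB modes the expansion therefore remains valid well after GR has been recovered.

The values of $s$ and $\Pi_s$ inherited from Hubble crossing are suppressed as shown above, with $\Pi_s=O(\delta)\Pi$. At lowest order $\Pi$ is constant and $\mathcal D=0$, which gives~\eqref{eq|I} and $x=B\dot\zeta/(H\mu_{\rm dm})$. At the next order, using~\eqref{eq|values},
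\begin{equation}
\dot s=-\frac{k^2x}{a^2H}=-\frac{2k^2L^2B\dot\zeta}{a^2\chi\,(1+L^2H^2)} .
\end{equation}
For $\chi\ll1$ we have $A\simeq B\simeq1$, $\dot\zeta=\Pi/(6a^3)$ and $L^2H^2=(a_L/a)^4$. Integration gives~\eqref{eq|iso}. For $a\gg a_L$ this is the usual logarithmic drift caused by a cold dark matter velocity decaying as $1/a$, superposed on the standard adiabatic solution.

\end{document}
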